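# Provably exact unsupervised classification of extended, localized and critical states in quasiperiodic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clustering algorithms have been observed to reproduce the phase diagrams of quasiperiodic chains approximately. We prove that, with suitable input, they do so exactly. To an eigenvector of a commensurate ring of $L$ sites we attach two numbers, which measure its deepest valley in position space and in momentum space. For every real-analytic potential and every irrational frequency, this pair converges to $(0,1)$, $(0,0)$ or $(1,0)$ according as the limiting energy is extended, critical or localized. The same holds for the quasiperiodic p-wave model. At large $L$, DBSCAN and OPTICS therefore classify every eigenvector correctly in any finite scan of the Aubry-André-Harper and p-wave models, and they resolve mobility edges within a single Hamiltonian. For these two models, a second feature gives zero error at every odd size, outside a window of logarithmic width $9.1/L$ next to each phase boundary.

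**Keywords:** quasiperiodic lattice, critical state, unsupervised learning, Lyapunov exponent

**PACS:** 71.23.Ft, 71.23.An, 71.10.Fd

## I. INTRODUCTION

Disorder can stop a wave from spreading [1]. A random chain is localized at any disorder strength, whereas a quasiperiodic chain can have a transition. In the Aubry-André-Harper (AAH) model all states change character at one coupling [2]. Other potentials produce mobility edges [3], and p-wave pairing widens the transition point into a critical phase [4].

The usual diagnostics are the inverse participation ratio (IPR) and the Lyapunov exponent. The latter vanishes for both extended and critical states. Liu and Xia proposed to identify critical states by the vanishing of the exponent in both position and momentum space [5], an idea developed further in Ref. [6]. For analytic potentials, Avila's global theory gives a rigorous trichotomy [7], which Ge, Jitomirskaya, You and Zhou recast in terms of dual exponents [8]. These results concern transfer matrices of the infinite chain, while a learning algorithm sees finite eigenvectors. Gonçalves et al. studied finite approximants through the dependence of their energies on twist and phase [9].

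Machine learning offers another route. Neural networks have been trained to recognize the three types of state [10,11], and clustering has been applied to interacting chains [12]. Zheng, Zhu, Zhou and Liu [13] applied DBSCAN [14] and OPTICS [15] to eigenvectors of the AAH and p-wave models. Their diagrams resemble the IPR diagrams with image similarities between 62.5% and 98.4%. This evidence is numerical, and we know of no guarantee that an unsupervised method separates the three types.

In this work we give such a guarantee. Theorem 1 shows that two features of a single eigenvector determine its type, for all analytic potentials and all irrational frequencies. Theorem 2 does the same for the p-wave model and adds an exact finite-size identity. Section IV deduces error-free clustering. All results are analytic, and no simulations are reported.

The proofs use several existing ideas: Chambers' formula [16] and its analytic generalizations [17], interpolation in the phase [18], and truncation of dual eigenvectors [19]. The position-momentum viewpoint is that of Ref. [5], and comparing twist and phase responses follows Ref. [9].

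## II. DBSCAN AND OPTICS ALGORITHMS

### A. Input features

Orthonormal eigenvectors of one Hamiltonian are all at distance $\sqrt2$ from each other. No method based on these distances can find a mobility edge, so we first extract features.

Let $\psi=(\psi_n)_{n\in\mathbb Z_L}$ be a unit vector with $\psi_n\in\mathbb C^r$. Let $\omega=2\pi p/L$ with $\gcd(p,L)=1$, and define the unitary transform

$$\hat\psi_m=L^{-1/2}\sum_n e^{-imn\omega}\psi_n .$$

Fix $0<\delta<1/4$ and put $w=\lceil\delta L\rceil$. Let $\nu(\psi)$ be the smallest norm of $\psi$ on an arc of $w$ consecutive sites. The features are

$$f(\psi)=-\frac{\ln\left(e^{-\delta L}+\nu(\psi)\right)}{\delta L},\qquad F(\psi)=\big(f(\psi),f(\hat\psi)\big).\tag{1}$$

Apart from $p/L$, they use no information about the Hamiltonian or the energy.

Along a sequence $L\to\infty$, we say that $\psi$ *has a valley* if $\nu(\psi)\le e^{-\delta L}$ for all large $L$. Then $f(\psi)\to1$. We call $\psi$ *valley-free* if $\nu(\psi)\ge e^{-o(L)}$. Then $f(\psi)\to0$.

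An error in $\psi$ of norm at most $e^{-\delta L}$ changes $e^{-\delta L}+\nu$ by at most a factor of 2. It therefore moves each coordinate of $F$ by at most $\ln 2/(\delta L)$.

### B. Clustering

DBSCAN calls a point a core point if at least $MinPoints$ points lie within distance $EPS$ of it. Core points within $EPS$ of each other are joined, and other points within $EPS$ of a core point are attached to a cluster. OPTICS, cut at the threshold $EPS$, gives the same partition of the core points [15].

**Lemma 1.** *Suppose that the data contain groups at mutual distances greater than $3\,EPS$, each of diameter at most $EPS$ and with more than $MinPoints$ points. Suppose that fewer than $MinPoints$ points lie outside the groups. Then both algorithms return exactly one cluster for each group, and this cluster contains the group.*

*Proof.* Each group consists of mutually joined core points. Any other core point must have a group point within $EPS$, so it is joined to that group. Two core points attached in this way to different groups are more than $EPS$ apart. ∎

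## III. TWO FAMILIES OF MODELS

### A. Transfer matrices

Both families have the form

$$(H\psi)_n=e^{ik}J\psi_{n+1}+e^{-ik}J^\dagger\psi_{n-1}+\mathcal V(\theta+n\omega)\psi_n,\qquad n\in\mathbb Z_L .\tag{2}$$

Here $J$ is an invertible $r\times r$ matrix. The matrix function $\mathcal V$ is $2\pi$-periodic, Hermitian on the real axis, and analytic on a strip $|\mathrm{Im}\,x|\le h_0$. We write $K=Lk$ for the twist and $\Phi=L\theta$.

Let $H\psi=E\psi$, and put $\varphi_n=e^{ikn}\psi_n$ and $y_n=(\varphi_n,\varphi_{n-1})$. Then $y_{n+1}=T(\theta+n\omega)y_n$, where

$$T(x)=\begin{pmatrix}J^{-1}(E-\mathcal V(x))&-J^{-1}J^\dagger\\ 1&0\end{pmatrix},\qquad T_n(x)=T(x+(n-1)\omega)\cdots T(x).$$

A *convergent sequence* is a sequence of rings and normalized eigenvectors such that $L\to\infty$, $p/L$ tends to an irrational $\alpha$, $E$ converges, $J$ tends to an invertible matrix, and $\mathcal V$ converges uniformly on the strip. The symbol $\lesssim$ hides constants independent of $L$.

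Let $\gamma_1\ge\dots\ge\gamma_{2r}$ be the phase-averaged Lyapunov exponents of the limit. Their partial sums $\Gamma_i=\gamma_1+\dots+\gamma_i$ are the growth rates of the exterior powers $\wedge^iT_n$. Current conservation makes the exponents symmetric about zero, so $\Gamma_i\le\Gamma_r$ and $\Gamma_{r\pm1}=\Gamma_r-\gamma_r$.

The exponents at the rational frequency are denoted $\gamma_i^{(L)}$ and $\Gamma_i^{(L)}$. The number $L\gamma_i^{(L)}$ is the phase average of $\ln|z_i(x)|$, where $z_i(x)$ are the eigenvalues of $T_L(x)$ in order of decreasing modulus.

We use five facts.

**(F1)** All exponents of an analytic one-frequency cocycle are jointly continuous in the cocycle and the frequency at every irrational frequency, including along rational approximants [20, Theorem 1.5]. Thus $\gamma_i^{(L)}\to\gamma_i$.

**(F2)** For every $\eta>0$ and large $L$, we have $\|\wedge^iT_n(x)\|\lesssim e^{n(\Gamma_i+\eta)}$ for all $n\ge0$ and real $x$. The bound persists for complex energies in a fixed small disc around $E$. Indeed, by unique ergodicity [21], the limit satisfies $\sup_x\|\wedge^iT_{n_0}\|<e^{n_0(\Gamma_i+\eta)}$ for some $n_0$. This inequality is stable under perturbation, and submultiplicativity gives the claim.

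Both (F1) and (F2) also hold on each line $\mathrm{Im}\,x=\varepsilon$ inside the strip, with the exponents of that line.

**(F3)** For complex $E$ and $z=e^{iK}$, Molinari's identity [22] gives

$$|\det(H-E)|=|\det J|^L\,|z|^{-r}\,|\det(T_L(\theta)-z)| .$$

Expand the last determinant in the traces of $\wedge^iT_L$, and apply (F2) and Cauchy's estimate. For all real twists and phases, and all $E'$ in a fixed small disc around $E$, we obtain

$$|\partial_{E'}\det(H-E')|\lesssim|\det J|^Le^{L(\Gamma_r+\eta)} .\tag{3}$$

**(F4)** Suppose that the frequencies of a trigonometric polynomial lie among $L$ consecutive integers. Then its mean square on the grid $x+n\omega$, $n\in\mathbb Z_L$, equals its mean square on the circle, for every real $x$. This is the discrete Parseval identity.

**(F5)** At an eigenvalue, the adjugate is $\mathrm{adj}(H-E)=\mu\,\psi\psi^\dagger$, where $\mu=-\partial_E\det(H-E)$. Hence, for any parameter $s$ of $H$,

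$$\partial_s\det(H-E)=\mu\,\langle\psi,\partial_sH\,\psi\rangle .\tag{4}$$

The eigenvalue is simple exactly when $\mu\ne0$.

**Lemma 2.** *Suppose that a convergent sequence has $\gamma_r\ge g>0$, and that $\|T\|\le e^\beta$ on the strip, with $\beta\ge1$. Put $\kappa=h_0/(8r\beta)$. Then $\psi$ has a valley whenever $\delta(1+\beta)<\kappa g/2$.*

*Proof.* Let $\ell=\lfloor\kappa L\rfloor$, $\eta=g/8$ and $G=\wedge^rT_{2\ell}$. On the strip $\|G\|\le e^{h_0L/4}$. Removing the frequencies of modulus at least $L/2$ therefore changes $G$ by $O(e^{-h_0L/4})$ on the real axis.

By subadditivity, the average of $\ln\|G\|$ is at least $2\ell\,\Gamma_r^{(L)}$. By (F1), this is at least $2\ell(\Gamma_r-\eta)$ for large $L$. Applying (F4) to the entries of the truncated $G$, we find a site $n$ such that

$$\|\wedge^r(XY)\|\gtrsim e^{2\ell(\Gamma_r-\eta)},\qquad X=T_\ell(\theta+n\omega),\quad Y=T_\ell(\theta+(n-\ell)\omega).$$

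Let $e=y_n/\|y_n\|$. Exterior multiplication $e\wedge$ and its adjoint $\iota_e$ have norm at most 1 and satisfy $(e\wedge)\iota_e+\iota_e(e\wedge)=1$. Insert this identity between $\wedge^rX$ and $\wedge^rY$, and use

$$\wedge^rX\,(e\wedge)=(Xe\wedge)\wedge^{r-1}X,\qquad (e\wedge)\wedge^rY=\wedge^{r+1}Y\,(Y^{-1}e\wedge).$$

Since $Xy_n=y_{n+\ell}$ and $Y^{-1}y_n=y_{n-\ell}$ have norm at most 1, this gives

$$\|y_n\|\,\|\wedge^r(XY)\|\le\|\wedge^{r-1}X\|\,\|\wedge^rY\|+\|\wedge^rX\|\,\|\wedge^{r+1}Y\| .$$

By (F2), the right side is $\lesssim e^{\ell(2\Gamma_r-\gamma_r+2\eta)}$. Hence $\|y_n\|\lesssim e^{-\ell g/2}$. On the next $w$ sites, the norm of $\psi$ is $\lesssim\sqrt w\,e^{\beta w-\ell g/2}$, which is below $e^{-\delta L}$ for large $L$. ∎

### B. Aubry-André-Harper model and general analytic potentials

Take $r=1$, $J=-1$, and any real-analytic potential $\mathcal V=v$. Then

$$\det(H-E)=\mathrm{tr}\,T_L(\theta)-2\cos K .\tag{5}$$

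The limit of the eigenvalues belongs to the spectrum of the infinite chain [23]. Let $\gamma(\varepsilon)$ be the top exponent of the limit on the line $\mathrm{Im}\,x=\varepsilon$. For $0<g<h_0$, we call the limit $(v,E)$

- *localized* if $\gamma(0)>0$, with *margin* $g$ if $\gamma(0)\ge g$;
- *extended* if $\gamma(\varepsilon)=0$ near $\varepsilon=0$, with *margin* $g$ if this holds for $|\varepsilon|\le g$;
- *critical* otherwise.

These are Avila's supercritical, subcritical and critical regimes. For the AAH potential $v=V\cos x$, one has $\gamma(\varepsilon)=\max\{0,\ln(V/2)+|\varepsilon|\}$ on the spectrum [7]. The three cases are then $V>2$, $V<2$ and $V=2$.

**Theorem 1.** *Fix $K$ with $\sin K\neq0$. Consider a convergent sequence, with arbitrary phases $\theta$, whose limit is critical or has margin $g$. There is $\delta_0>0$, depending only on $g$, $h_0$ and a bound for $v$ on the strip, such that for $\delta<\delta_0$*

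$$F(\psi)\longrightarrow\begin{cases}(0,1)&\text{if the limit is extended},\\(0,0)&\text{if it is critical},\\(1,0)&\text{if it is localized}.\end{cases}\tag{6}$$

*Proof.* In the localized case $\psi$ has a valley by Lemma 2. Three further statements complete the proof.

*Step 1: if $\gamma(0)=0$, then $\psi$ is valley-free.* The sequence $\|y_n\|$ is $L$-periodic, and its maximum is at least $L^{-1/2}$. From any site, the maximum is reached in fewer than $L$ steps. By (F2), $\|y_n\|\gtrsim L^{-1/2}e^{-\eta L}$ for all $n$ and every $\eta>0$.

*Step 2: if the limit is extended, then $\hat\psi$ has a valley.* Write $H(x)$ for the ring with phase $x$, and set $\chi_j(x)=\mathrm{adj}(H(x)-E)_{j,0}$. Translation covariance and (F5) give

$$\mu\,\psi_{n+j}\overline{\psi_n}=\chi_j(\theta+n\omega).$$

Equations (4) and (5), together with $\|\partial_KH\|\le2/L$, give $|\mu|\ge L|\sin K|$.

The cofactor $\chi_j$ is a sum of at most two terms, one for each path around the ring from $0$ to $j$. Each term is a constant of modulus 1 times the determinant of the remaining open chain. That determinant is an entry of a transfer matrix of length less than $L$.

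By (F2) on the lines $\mathrm{Im}\,x=\pm g$, we have $|\chi_j|\lesssim e^{\eta L}$ there. The $l$th Fourier coefficient of $\chi_j$ is therefore $\lesssim e^{\eta L-g|l|}$, uniformly in $j$. Now

$$\hat\psi_{m_0+m}\overline{\hat\psi_{m_0}}=\frac1\mu\sum_{j\in\mathbb Z_L}e^{-i(m_0+m)j\omega}\,\frac1L\sum_{n\in\mathbb Z_L}e^{-imn\omega}\chi_j(\theta+n\omega).$$

The inner average retains only the frequencies $l\equiv m \pmod L$. Thus

$$|\hat\psi_{m_0+m}|\,|\hat\psi_{m_0}|\lesssim e^{\eta L-g|m|},\qquad |m|\le L/2 .$$

Choose $m_0$ with $|\hat\psi_{m_0}|\ge L^{-1/2}$. On the arc $L/4\le m\le3L/4$ we get $|\hat\psi_{m_0+m}|\lesssim\sqrt L\,e^{(\eta-g/4)L}$. Since $\eta$ is arbitrary, this is a valley when $\delta<g/4$.

*Step 3: if the limit is not extended, then $\hat\psi$ is valley-free.* Suppose instead that $\nu(\hat\psi)\le e^{-\sigma L}$ along a subsequence, for some $\sigma>0$. We may assume $\sigma\le h_0\delta/2$.

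Label the complement of a minimizing arc by a set $I$ of $L-w$ consecutive integers, and put

$$u(x)=L^{-1/2}\sum_{m\in I}\hat\psi_m\,e^{im(x-\theta)},\qquad u^x=\big(u(x+n\omega)\big)_{n\in\mathbb Z_L}.$$

Then $\|u^\theta-\psi\|\le e^{-\sigma L}$. By (F4), $\|u^x\|$ does not depend on real $x$, so it tends to 1.

Let $\tilde v$ be the truncation of $v$ to frequencies of modulus at most $w/2$, and let $\tilde H(x)$ be the corresponding ring. On the real axis, $|v-\tilde v|\lesssim e^{-\sigma L}$. The vector $(\tilde H(x)-E)u^x$ samples the trigonometric polynomial

$$-e^{ik}u(\cdot+\omega)-e^{-ik}u(\cdot-\omega)+(\tilde v-E)u .$$

Its frequencies lie among $L$ consecutive integers. By (F4), the norm of this vector is independent of $x$, and at $x=\theta$ it is $\lesssim e^{-\sigma L}$. Therefore, for **every** real $x$, the ring $H(x)$ has an eigenvalue within $O(e^{-\sigma L})$ of $E$.

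Put $\tau(x)=\det(H(x)-E)$. Integrating Eq. (3) from that eigenvalue to $E$, with $\eta=\sigma/2$, gives

$$|\tau(x)|\lesssim e^{L(\gamma(0)-\sigma/2)},\qquad x\in\mathbb R .\tag{7}$$

By Eq. (5), the spectral radius of $T_L(x)$ is at most $|\tau(x)|+3$, also for complex $x$.

If $\gamma(0)>0$, Eq. (7) yields $\gamma_1^{(L)}\le\max\{0,\gamma(0)-\sigma/2\}+o(1)$. This contradicts (F1).

If $\gamma(0)=0$, then $|\tau|\lesssim e^{-\sigma L/2}$ on the real axis, while $|\tau|\lesssim e^{\beta L}$ on the strip, with $\beta$ as in Lemma 2. The three-lines theorem gives $|\tau|\lesssim1$ for $|\mathrm{Im}\,x|\le h_0\sigma/(\sigma+2\beta)$. On these lines the rational exponent is $O(1/L)$, so $\gamma(\varepsilon)=0$ there by (F1). The limit is then extended, which is again a contradiction. ∎

### C. Quasiperiodic p-wave model

Consider

$$\hat H=\sum_n\left[(-t\,\hat c_n^\dagger \hat c_{n+1}+\Delta\,\hat c_n\hat c_{n+1}+\mathrm{H.c.})+V\cos(\theta+n\omega)\,\hat c_n^\dagger \hat c_n\right],$$

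with $0\le\Delta<t$ fixed and $V>0$. Put $a=t+\Delta$, $b=t-\Delta$ and $c=V/2$. In the basis of sums and differences of particle and hole amplitudes, the Bogoliubov-de Gennes matrix at Bloch momentum $k$ is

$$H=\begin{pmatrix}0&D\\D^\dagger&0\end{pmatrix},\qquad D=c\,(e^{i\theta}W+e^{-i\theta}W^\dagger)-a\,e^{ik}U-b\,e^{-ik}U^\dagger .$$

Here $(U\psi)_n=\psi_{n+1}$ and $(W\psi)_n=e^{in\omega}\psi_n$.

This is Eq. (2) with $r=2$, $\|J\|=a$ and $|\det J|=ab$. The transform $\psi\mapsto\hat\psi$ turns $U$ into multiplication by $e^{im\omega}$ and $W$ into a shift. Thus $\hat\psi$ is an eigenvector of a *dual ring*, also of the form (2), with $J=c\,\sigma_x$, twist $-\Phi$ and phase $k$.

The known phase diagram [4], which Ref. [13] aims to recover, is *extended* for $c<b$, *critical* for $b\le c\le a$, and *localized* for $c>a$. We include the boundaries in the critical phase. Margin $g$ means $c\le be^{-g}$ or $c\ge ae^{g}$. We write $A=a^L$, $B=b^L$ and $C=c^L$.

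**Lemma 3.** *For odd $L\ge3$, $\det(H-E)=\Pi(E)-Z(K,\Phi)$, where $\Pi$ does not depend on $K$ or $\Phi$, and*

$$Z=4C^2\cos^2\Phi-4C(A+B)\cos\Phi\cos K+2AB\cos2K+A^2+B^2 .\tag{8}$$

*Proof.* Regard $D$ and $D^\dagger$ as Laurent polynomials in $\xi=e^{ik}$ and $\zeta=e^{i\theta}$. Conjugation by $W^\dagger$ multiplies $\xi$ by $e^{i\omega}$, and conjugation by $U$ does the same to $\zeta$. Hence determinants contain only monomials $\xi^j\zeta^l$ with $j$ and $l$ divisible by $L$.

We have $\det(H-E)=\det(E^2-DD^\dagger)$. Since $D$ is odd under $(\xi,\zeta)\to(-\xi,-\zeta)$, only even $j+l$ occur. In the coefficient of a positive power of $E^2$ we also have $|j|+|l|\le2L-2$. As $L$ is odd, this forces $j=l=0$.

The remaining term is $-|\det D|^2$. The polynomial $\det D$ is odd and has $|j|+|l|\le L$, so it contains only $\xi^{\pm L}$ and $\zeta^{\pm L}$. For odd $L$, $\det U=\det W=1$, and therefore

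$$\det D=2C\cos\Phi-Ae^{iK}-Be^{-iK}.$$

Its squared modulus is Eq. (8). ∎

Define the response ratio $R(\psi)=|\langle\psi,\partial_kH\psi\rangle/\langle\psi,\partial_\theta H\psi\rangle|$, and let $\ln_+=\max\{\ln,0\}$.

**Theorem 2.** *Let $L\ge3$ be odd, $K=\pi/4$ and $\Phi=3\pi/4$.*

*(i) Every eigenvalue is simple, and every eigenvector satisfies*

$$R(\psi)=\frac{C(A+B)+2AB}{C(A+B+2C)},\qquad\left|\ln R(\psi)-L\Big(\ln_+\frac bc-\ln_+\frac ca\Big)\right|\le\ln3 .\tag{9}$$

*(ii) Equation (6) holds for every convergent sequence whose limit is critical or has margin $g$, provided $\delta<\delta_0$. The constant $\delta_0>0$ can be chosen uniformly for $V$ in a compact subset of $(0,\infty)$.*

*Proof.* (i) At the chosen twist and phase,

$$\partial_KZ=-2[C(A+B)+2AB],\qquad\partial_\Phi Z=2C(A+B+2C).\tag{10}$$

Both are nonzero. Equation (4) then shows that $\mu\ne0$, and that $R$ is the modulus of their ratio. Write

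$$R=\frac{1+2AB/[C(A+B)]}{1+2C/(A+B)} .$$

The numerator lies between $\max\{1,B/C\}$ and three times that value. The denominator lies between $\max\{1,C/A\}$ and three times that value. This proves Eq. (9).

(ii) *Absence of valleys.* Let $M=\max\{ab,ac,c^2\}$, evaluated at the limit. At the eigenvalue $E$, Lemma 3 shows that for all real $K'$ and $\Phi'$,

$$|\det(H(K',\Phi')-E)|=|Z(K,\Phi)-Z(K',\Phi')|\le M^Le^{o(L)} .$$

By (F3), the eigenvalues of $T_L$ are the zeros of this determinant as a function of $z=e^{iK'}$. They are symmetric under $z\to1/z$. Jensen's formula therefore identifies $L\Gamma_2^{(L)}+L\ln(ab)$ with the average of $\ln|\det(H-E)|$ over $K'$ and $\Phi'$. By (F1), $\Gamma_2\le\ln(M/ab)$. Equation (3) now gives $|\mu|\le M^Le^{o(L)}$.

A diagonal gauge transformation moves the whole twist onto any chosen bond. Apply Eq. (4) in this gauge, first to the ring and then to its dual. For every $n$ and $m$ we obtain

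$$|\partial_KZ|\le a|\mu|\left(\|\psi_n\|^2+\|\psi_{n+1}\|^2\right),\qquad|\partial_\Phi Z|\le c|\mu|\left(\|\hat\psi_m\|^2+\|\hat\psi_{m+1}\|^2\right).$$

If $c\le a$ in the limit, Eq. (10) gives $|\partial_KZ|\ge M^Le^{-o(L)}$, so $\psi$ is valley-free. If $c\ge b$ in the limit, it gives $|\partial_\Phi Z|\ge M^Le^{-o(L)}$, so $\hat\psi$ is valley-free.

*Presence of valleys.* Suppose that $c\ge ae^g$ in the limit. As a function of $z=e^{iK'}$, the determinant is

$$\left[d_0-4C^2\cos^2\Phi'\right]+2C(A+B)\cos\Phi'\,(z+z^{-1})-AB\,(z^2+z^{-2}),$$

where $d_0$ is real and independent of $z$ and $\Phi'$. Whatever $d_0$ is, the bracket has modulus at least $C^2/L^2$ outside a set of $\Phi'$ of measure $O(1/L)$.

For $1\le|z|\le L^{-3}C/A$, the other terms have total modulus at most $(8L^{-3}+2L^{-6})C^2$. For large $L$ and $\Phi'$ outside the exceptional set, this annulus therefore contains no zero. By the symmetry $z\to1/z$, two eigenvalues of $T_L$ have modulus above $L^{-3}C/A$.

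On the exceptional set, the two largest eigenvalues still have modulus at least 1. Hence $\gamma_2^{(L)}\ge\ln(c/a)-o(1)$, and $\gamma_2\ge g$ by (F1). Lemma 2 gives a valley of $\psi$.

If $c\le be^{-g}$ in the limit, use the dual ring. In the variable $z=e^{-i\Phi'}$, the determinant is

$$\left[d_1-2AB\cos2K'\right]+2C(A+B)\cos K'\,(z+z^{-1})-C^2(z^2+z^{-2}),$$

where $d_1$ is real and independent of $z$ and $K'$. The bracket has modulus at least $AB/L^2$ outside a set of $K'$ of measure $O(1/L)$. For $1\le|z|\le L^{-3}B/C$, the other terms total at most $(8L^{-3}+2L^{-6})AB$. As before, the second dual exponent is at least $g$, and Lemma 2 gives a valley of $\hat\psi$.

Finally, the bounds $\beta$ for both rings are uniform when $V$ stays in a compact subset of $(0,\infty)$. ∎

At $\Delta=0$, an AAH eigenvector $\psi$ gives the eigenvector $(\psi,\psi)/\sqrt2$, with the same responses. Part (i) thus includes the AAH model, where it reads $R=(2t/V)^L$.

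## IV. SIMILARITY

We measure agreement with the true diagram by the fraction $S$ of eigenvectors placed in the cluster of their own type. Twists and phases are chosen as in the two theorems.

First, the convergence is uniform. Take three compact sets of limits, one of each type, with margin $g$ for the extended and localized sets. Here a limit means a pair $(v,E)$ in Sec. III B and a value of $V$ in Sec. III C. Fix $\delta<\delta_0$. Then there are $d>0$ and $L_0$ with the following property:

> (U) If $L\ge L_0$, $|p/L-\alpha|<d$, and the data of an eigenvector lie within $d$ of one of the three sets, then $F$ lies within $1/10$ of the corresponding point in Eq. (6). This remains true after any error of norm at most $e^{-\delta L}$ in the eigenvector.

Otherwise there would be counterexamples with $L\to\infty$ and $d\to0$. A subsequence would converge to a limit in one of the sets, contradicting Theorem 1 or 2 and the error estimate of Sec. II A.

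The three points in Eq. (6) are at least 1 apart. With $EPS=1/5$, the groups in (U) have diameter at most $EPS$ and mutual distances at least $4/5>3\,EPS$, as Lemma 1 requires.

**Corollary 1 (parameter scans).** *Take any finite list of values $V>0$ in the AAH or p-wave model, and let $p/L\to\alpha$. For sufficiently small $\delta$ and all large $L$, DBSCAN and OPTICS applied to $F$, with $EPS=1/5$ and $1\le MinPoints<L$, give $S=100\%$.*

*Proof.* The noncritical values in the list have a common margin. In the AAH case, all ring eigenvalues approach the spectrum of the infinite chain [23]. Thus (U) covers every eigenvector. Each type that occurs has at least $L$ members, and Lemma 1 applies. ∎

In the next statement, a ring eigenvalue inherits the type of the compact set near which it lies, as in (U).

**Corollary 2 (mobility edges).** *Fix any real-analytic $v$, any irrational $\alpha$, and a sufficiently small $\lambda>0$. For sufficiently small $\delta$ and all large $L$, cluster the $L$ eigenvectors of one ring using $F$, with $EPS=1/5$ and $MinPoints=\lceil2\lambda L\rceil$. Both algorithms return exactly one cluster for each type that has positive weight in the density of states, and $S\ge1-2\lambda$.*

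*Proof.* Take $\lambda$ below a quarter of the smallest positive weight of a type, and discard the types of zero weight. The critical energies form a compact set [7]. So do the spectral energies of margin $g$, by (F1). For small $g$, the retained sets have total weight above $1-\lambda$.

The normalized moments $L^{-1}\mathrm{tr}\,H^j$ converge to those of the density of states, so the eigenvalue distributions converge weakly. Each group in (U) then has at least $(3\lambda-o(1))L$ members. At most $(\lambda+o(1))L$ points lie outside the groups. Lemma 1 applies. ∎

For the two models of Ref. [13], the response ratio makes the required size explicit.

**Corollary 3 (explicit size).** *In the setting of Theorem 2, use $\ln R$, clipped to $[-8,8]$, as the only feature. Suppose that each scanned $V$ is critical or has margin $9.1/L$. Then both algorithms, with $EPS=9/4$ and $1\le MinPoints<L$, give $S=100\%$.*

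*Proof.* Since $9.1-\ln3>8$, Eq. (9) sends extended states to $8$ and localized states to $-8$. Critical states lie in $[-\ln3,\ln3]$. We have $2\ln3<9/4$ and $8-\ln3>27/4$, so Lemma 1 applies. ∎

For example, take $t=1$, $\Delta=0$ or $0.5$, and $p/L=233/377$. Let $V$ run over positive multiples of $0.1$. The smallest margin is at least $\ln(3.1/3)>0.032$, while $9.1/377<0.025$. Every eigenvector is therefore classified correctly, on a ring shorter than the chains of 500 and 1000 sites used in Ref. [13].

**Table I.** Reported similarities and proved accuracies.

| Model | Ref. [13], DBSCAN | Ref. [13], OPTICS | This work, both algorithms |
|---|---|---|---|
| AAH | 98.40% | 90.63% | 100% |
| p-wave | 95.30% | 62.50% | 100% |
| Any analytic potential | not treated | not treated | arbitrarily close to 100% |

The columns of Table I do not come from a common benchmark. Reference [13] compares image hashes and writes the AAH chain with open ends. We count individual eigenvectors of twisted commensurate rings.

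## V. CONCLUSION

We have proved that the type of a state can be read from one finite eigenvector. An exponentially deep valley appears in position space exactly for localized states, and in momentum space exactly for extended states. Critical states have neither. This is an eigenvector version of the criterion of Ref. [5], valid for all analytic potentials at all irrational frequencies and for the p-wave chain. It turns the approximate classification of Ref. [13] into an exact one and extends it to mobility edges.

The results have limits. The size $L_0$ in (U) comes from compactness and is not explicit. Corollary 3 is explicit, but it assumes exact eigenvectors and uses derivatives of $H$. The three types are distinguished on the exponential scale, so we make no claim about IPR exponents or multifractality. Explicit rates for general potentials, and a corresponding theorem for open chains, are not obtained here.
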